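\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs,amsmath,amsthm,enumerate}
\usepackage[centering]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\osc}{osc}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathcal H}
\newcommand{\hc}{\mathcal H_\infty}
\newcommand{\scg}{\mathscr G}

\begin{document}
\title[Hausdorff measure of thick points]{Zero--infinity laws for the Hausdorff measure of thick points of the Gaussian free field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hu, Miller and Peres [Ann. Probab., 2010] showed that the $\gamma$-thick points of the planar Gaussian free field have Hausdorff dimension $2-\gamma^2/2$ and infinite measure in that dimension. This leaves the question of their measure for finer dimension functions, and of how the measure depends on lower order terms in the thickness.

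We prove an integral test for the Hausdorff $f$-measure of the set of points whose circle averages exceed a given threshold at arbitrarily small radii. The test differs from the first moment test by a factor $\log(1/r)$. It covers the critical value $\gamma=2$, and in the divergence case the set has the large intersection property. We also find the Hausdorff $f$-measure of the classical set of $\gamma$-thick points for every dimension function $f$. In particular, that set has no exact dimension function.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{s:intro}
Let $U\subset\R^2$ be a bounded domain and let $h$ be the Gaussian free field (GFF) on $U$ with zero boundary values, normalised so that its covariance is $-\log|z-z'|+O(1)$ on compact sets. Denote by $X_t(z)$ the average of $h$ over the circle with centre $z$ and radius $e^{-t}$. We use the version that is continuous in $(z,t)$; see \cite{DS11,HMP10}. For $\gamma>0$ and a continuous function $a\colon[0,\infty)\to\R$, put
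\begin{align*}
T_\gamma&:=\{z\in U: X_t(z)/t\to\gamma\text{ as }t\to\infty\},\\
W(a)&:=\{z\in U: X_t(z)>a(t)\text{ for arbitrarily large }t\}.
\end{align*}
The elements of $T_\gamma$ are the \emph{$\gamma$-thick points}. For $\gamma<2$ they carry the Liouville measure with parameter $\gamma$. The $\limsup$ set $W(a)$ records thickness more precisely, in the way that an approximating function refines a Diophantine exponent. The problem studied here is to determine the Hausdorff measures of these two sets.

We first fix some notation and then recall the closest earlier results.

We write $A\lesssim A'$ if $A\le CA'$ for a constant $C$, and $A\asymp A'$ if also $A'\lesssim A$. The positive constants $c$ and $C$ may change from line to line. The open disc with centre $x$ and radius $r$ is $B(x,r)$, and $|A|$ is the diameter of $A$. A \emph{dimension function} is a continuous nondecreasing function $f\colon[0,\infty)\to[0,\infty)$ that vanishes exactly at $0$. The \emph{Hausdorff $f$-content} of a set $A$ is
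\[\hc^f(A):=\inf\Big\{\sum_i f(|A_i|):A\subset\bigcup_iA_i\Big\}.\]
Requiring $|A_i|\le\delta$ and letting $\delta\to0$ gives the \emph{Hausdorff $f$-measure} $\HH^f(A)$. Unless stated otherwise,
\[0<\gamma\le2\qquad\text{and}\qquad d:=2-\gamma^2/2.\]

\subsection{Thick points}
In our normalisation, the basic result is the following.

\begin{thm}[\cite{HMP10}]\label{t:HMP}
Almost surely, $T_\gamma$ has Hausdorff dimension $d$ and infinite $d$-dimensional Hausdorff measure. If $\gamma>2$, then $T_\gamma$ is almost surely empty.
\end{thm}

This does not say whether some other dimension function gives $T_\gamma$ positive and finite measure. Nor does it give the measure of $W(a)$, even when $a(t)=\gamma t$. To the best of our knowledge, neither question has been answered before.

\subsection{Zero--infinity laws for limsup sets}
For the sets of well approximable numbers, Jarn\'ik's theorem says that the Hausdorff measure is zero or infinite according as the cost of the natural cover is finite or infinite. Many laws of this kind follow from the mass transference principle of Beresnevich and Velani \cite{BV06}. In probability, Orey and Taylor \cite{OT74} found the dimension of the fast times of Brownian motion, and K\^ono \cite{Ko77} studied the exact Hausdorff measure of such exceptional times.

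For $W(a)$ the natural cover leads to the first moment integral
\begin{equation}\label{eq:first}
\int_1^\infty e^{2t}f(e^{-t})\,\PP\big(\mathcal N(0,t)>a(t)\big)\,dt,
\end{equation}
where $\mathcal N(0,t)$ is a centred Gaussian variable of variance $t$. We shall see that \eqref{eq:first} is not the right test.

\subsection{Extremes of branching processes}
The correction to \eqref{eq:first} has the same source as Bramson's logarithmic correction for branching Brownian motion \cite{Br83}: the paths that matter have to stay below a barrier. Almost sure fluctuations of the extremal particle were studied by Hu and Shi \cite{HS09}, Roberts \cite{Ro13}, and A\"id\'ekon and Shi \cite{AS14}. The closest result to ours is due to Hu \cite{Hu15}. Let $M_n$ be the minimal position of a branching random walk in the boundary case, and let $g$ increase to infinity. Under moment assumptions, Hu proved that on survival $M_n<\frac12\log n-g(n)$ holds infinitely often exactly when $\int^\infty t^{-1}e^{-g(t)}\,dt=\infty$. These works concern the existence of exceptional particles at the critical speed, rather than the Hausdorff measure of exceptional points.

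\section{Main results}\label{s:main}
\subsection{Large intersection property}
Sets with large intersections go back to Falconer \cite{Fa94}, and to Bugeaud \cite{Bu04} for general dimension functions. We use the variant in \cite{He24}, which also controls the Hausdorff measure. In this subsection $Q\subset\R^2$ is a closed square and $f$ is a dimension function such that $f(r)/r^2$ is nonincreasing.

\begin{defn}
A $G_\delta$-set $A\subset Q$ belongs to $\scg^f(Q)$ if $\hc^f(A\cap B)\gtrsim\hc^f(B)$ uniformly over the balls $B$ of the metric space $Q$.
\end{defn}

\begin{thm}[{\cite[Theorems 2.4 and 2.5]{He24}}]\label{t:He}
\leavevmode
\begin{enumerate}[(1)]
\item Countable intersections of members of $\scg^f(Q)$ are again members, and every member $A$ satisfies $\HH^f(A)=\HH^f(Q)$.
\item Let $B_n$ be balls in $Q$ with $|B_n|\to0$ such that $\limsup B_n$ has full Lebesgue measure in $Q$. If $O_n\subset B_n$ are open and $\hc^f(O_n)\gtrsim|B_n|^2$ uniformly in $n$, then $\limsup O_n\in\scg^f(Q)$.
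\end{enumerate}
\end{thm}

In \cite{He24} the covers consist of balls. As $f(2r)\le4f(r)$, this only affects constants. The dimension and measure conclusions of item (2) were obtained earlier by Koivusalo and Rams \cite{KR21} and by Zhong \cite{Zh21}.

\subsection{Statement of results}
\begin{defn}
A continuous function $\psi\colon[0,\infty)\to\R$ is \emph{slow} if there are $K>0$ and $0<\theta<1/2$ such that
\[|\psi(t)-\psi(s)|\le K(1+|t-s|)^\theta\qquad\text{for all }s,t\ge0.\]
\end{defn}

Linear combinations of iterated logarithms and of powers $t^\theta$ with $\theta<1/2$ are slow, after modification on a bounded interval. Slow functions need not be monotone.

\begin{thm}\label{t:main}
Let $f$ be a dimension function with $f(r)/r^2$ nonincreasing. Suppose that
\[a(t)=\gamma t+\psi(t)\qquad\text{and}\qquad f(e^{-t})=e^{-dt+b(t)}\qquad(t\ge0),\]
where $\psi$ and $b$ are slow, and put
\[\mathcal I(\psi,b):=\int_1^\infty e^{b(t)-\gamma\psi(t)}\,\frac{dt}{t^{3/2}}.\]
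Then almost surely, for every nonempty open set $V\subset U$,
\[\HH^f\big(W(a)\cap V\big)=\begin{cases}0&\text{if }\mathcal I(\psi,b)<\infty,\\ \infty&\text{if }\mathcal I(\psi,b)=\infty.\end{cases}\]
In the second case, for each closed square $Q\subset U$, almost surely $W(a)\cap Q\in\scg^f(Q)$.
\end{thm}

\begin{rem}
The integrand of \eqref{eq:first} is comparable to $e^{b(t)-\gamma\psi(t)}t^{-1/2}$, so the two tests differ by the factor $t=\log(1/r)$. For example, let $\gamma<2$, and let
\[a(t)=\gamma t+\kappa_1\log t,\qquad f(r)=r^d(\log1/r)^{\kappa_2}\]
for large $t$ and small $r$. Then $\HH^f(W(a))=0$ exactly when $\kappa_2-\gamma\kappa_1<1/2$, while \eqref{eq:first} converges only when $\kappa_2-\gamma\kappa_1<-1/2$. In particular, in contrast with Theorem \ref{t:HMP}, the points at which $X_t(z)>\gamma t$ for arbitrarily large $t$ have zero $d$-dimensional measure.
\end{rem}

\begin{rem}
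Suppose that countably many free fields on $U$ are coupled in an arbitrary way. By Theorem \ref{t:He} (1), in the divergence case the intersection of their sets $W(a)$ still has infinite $\HH^f$-measure.
\end{rem}

At $\gamma=2$ we obtain a counterpart of Hu's test, which describes the thickest points of the field.

\begin{cor}\label{c:critical}
Let $a(t)=2t+\psi(t)$ with $\psi$ slow. Almost surely, $W(a)$ is empty if $\int_1^\infty e^{-2\psi(t)}t^{-3/2}\,dt<\infty$, and is dense in $U$ otherwise. In particular, almost surely
\[\max_{z\in U}\ \limsup_{t\to\infty}\frac{X_t(z)-2t+\frac14\log t}{\log\log t}=\frac12.\]
\end{cor}

For $T_\gamma$ no regularity of the dimension function is needed.

\begin{thm}\label{t:thick}
Let $f$ be any dimension function. If
\[\limsup_{r\to0}\frac{\log f(r)}{\log r}>d,\]
then $\HH^f(T_\gamma)=0$ almost surely. Otherwise, almost surely, $T_\gamma\cap V$ has non-$\sigma$-finite $\HH^f$-measure for every nonempty open set $V\subset U$.
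\end{thm}

\begin{rem}
Theorem \ref{t:thick} is a complete answer for $T_\gamma$. For $W(a)$ we do not treat arbitrary pairs $(a,f)$. The condition $\theta<1/2$ keeps the perturbations below the scale of Brownian fluctuations, and both halves of our proof use it.
\end{rem}

\begin{rem}
Several of our tools are borrowed. Curved barriers come from \cite{Br83}, and second moments of barrier events summed over many generations appear in \cite{AS14,Hu15,Ro13}. Energy bounds were used to obtain large intersections by Persson and Reeve \cite{PR15}. The proof of Theorem \ref{t:thick} follows the second moment scheme of \cite{HMP10}, with a slowly varying drift. Theorem \ref{t:He} allows us to estimate only the content of the open sets defining $W(a)$, and only with positive probability.
\end{rem}

\section{Auxiliary results}\label{s:aux}
We choose common constants $K,\theta$ for $\psi$ and $b$, and set $\alpha:=\theta/2+1/4$. Thus $\theta<\alpha<1/2$. For Theorem \ref{t:thick}, any $\alpha\in(0,1/2)$ will do.

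\subsection{Circle averages}
The whole-plane GFF is the centred Gaussian process, indexed by compactly supported signed measures of total mass zero and finite logarithmic energy, with covariance
\[\E\,h(\nu)h(\nu')=-\iint\log|y-y'|\,d\nu(y)\,d\nu'(y').\]
Its law is invariant under translations and dilations. We fix its additive constant by $X_0(0)=0$. Its restriction to $U$ is the sum of a zero boundary GFF and a random harmonic function \cite[\S2.2]{MS17}. On a closed square $Q\subset U$ the circle averages of the two fields therefore differ by a random bounded amount. This does not change $T_\gamma$, and our integral tests do not change when an integer is added to $a$. Hence it suffices to work on a fixed closed square $Q$ with the whole-plane field, and we do so from now on.

Let $\sigma_{z,t}$ be the uniform probability measure on $\partial B(z,e^{-t})$ and let $\rho_z(y):=-\log|y-z|$. Recall that
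\begin{equation}\label{eq:newton}
-\int\log|y-y'|\,d\sigma_{z,t}(y')=\min(\rho_z(y),t).
\end{equation}
It follows that for $s\le t$,
\begin{equation}\label{eq:cov}
\E\big(X_t(z)-X_s(z)\big)h(\nu)=\int\big(\min(\rho_z,t)-\min(\rho_z,s)\big)\,d\nu.
\end{equation}
We write
\[Y_t(z):=X_t(z)-X_0(z),\qquad S_t(z):=Y_t(z)-\gamma t.\]

\begin{lem}\label{l:indep}
\leavevmode
\begin{enumerate}[(1)]
\item For each $z$, the process $(Y_t(z))_{t\ge0}$ is a standard Brownian motion.
\item The process $(X_t(z)-X_s(z))_{t\ge s}$ is independent of the family of all differences of averages over circles that avoid $B(z,e^{-s})$. For disjoint open discs $D_j$, the families $\{X_t(z)-X_s(z):B(z,e^{-s})\subset D_j,\ t\ge s\}$ are independent.
\item Let $v\ge2$ and $|z-z'|\le e^{-v-1}$. Then $Y_v(z')-Y_v(z)$ has variance at most $6$. It is uncorrelated with $Y_t(z)-Y_1(z)$ for every $t\ge1$ outside $(v-1,v+1)$.
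\end{enumerate}
\end{lem}
\begin{proof}
Items (1) and (2) follow from \eqref{eq:cov}, whose integrand vanishes outside $B(z,e^{-s})$.

For (3), note that if $|z-z'|\le e^{-s}$, then \eqref{eq:newton} gives
\[\E\big(X_s(z')-X_s(z)\big)^2=2\int\big(s-\min(\rho_z,s)\big)\,d\sigma_{z',s}\le2\log2.\]
Taking $s=0$ and $s=v$ gives the variance bound. Now let $\Phi=\min(\rho_z,t)-\min(\rho_z,1)$. This function vanishes on the unit circles about $z$ and $z'$. On the two circles of radius $e^{-v}$ we have $|\rho_z-v|<1$. If $t\le v-1$, then $\Phi=t-1$ on both of them. If $t\ge v+1$, then $\Phi=\rho_z-1$ on both, and both averages equal $v-1$ by \eqref{eq:newton}. In either case the covariance is zero by \eqref{eq:cov}.
\end{proof}

\subsection{A ballot estimate}
For $0\le t\le n$, define
\begin{align*}
\Lambda_n(t)&:=\big(1+\min(t,n-t)\big)^\alpha,\\
\varrho_n(t)&:=(1+t)^\alpha+(1+n-t)^\alpha-(1+n)^\alpha-1.
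\end{align*}
The function $\varrho_n$ is concave, vanishes at $0$ and $n$, and satisfies $|\varrho_n'|\le1$. For $t\le n/2$ we have $(1+n)^\alpha-(1+n-t)^\alpha\le\alpha(1+t)^\alpha$. By symmetry,
\begin{equation}\label{eq:rho}
\varrho_n(t)\ge\tfrac12\Lambda_n(t)-1\qquad(0\le t\le n).
\end{equation}
We write $\osc_J\beta:=\sup_{s,t\in J}|\beta_t-\beta_s|$. Estimates of the following kind are well known \cite{Br83}. We prove the form that we need.

\begin{lem}\label{l:ballot}
Let $\beta$ be a Brownian bridge from $0$ to $0$ on $[0,n]$, where $n\ge1$. Let $x,y>0$ and $\kappa\in\R$. Let $l$ be the affine function with $l(0)=x$ and $l(n)=y$, and put
\[\mathcal B:=\{\beta_t\le l(t)+\kappa\varrho_n(t)\text{ for all }t\in[0,n]\}.\]
With constants depending only on $\alpha$ and $\kappa$, the following hold.
\begin{enumerate}[(1)]
\item $e^{-Cy}(1-e^{-2xy/n})\lesssim\PP(\mathcal B)\lesssim e^{Cy}xy/n$.
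\item For every interval $J\subset[0,n]$ of length at most $3$ and every $\lambda\ge0$,
\[\PP\Big(\mathcal B,\ \osc_J\beta\ge\lambda+\frac{6(x+y)}n\Big)\lesssim e^{Cy}\,\frac{xy}n\,e^{-c\lambda^2}.\]
\end{enumerate}
\end{lem}
\begin{proof}
By the Cameron--Martin formula and integration by parts, for measurable $F\ge0$,
\[\E F(\beta)=\E\Big[F(\beta+\kappa\varrho_n)\exp\Big(\kappa\int_0^n\varrho_n''\beta\,dt-\frac{\kappa^2}2\int_0^n(\varrho_n')^2\,dt\Big)\Big].\]
The last integral is bounded uniformly in $n$, since $\alpha<1/2$. The shift turns $\mathcal B$ into the event $\{\beta\le l\}$, and by the reflection principle
\begin{equation}\label{eq:reflect}
\PP(\beta\le l)=1-e^{-2xy/n}.
\end{equation}
Conditionally on this event, $l-\beta$ is a three-dimensional Bessel bridge from $x$ to $y$; see \cite[Chapters VI and XI]{RY99}. It thus has the law of $|\mathbf p+\xi|$. Here $\xi$ is a Brownian bridge from $0$ to $0$ in $\R^3$, and $\mathbf p$ is an independent random affine path with $|\mathbf p(0)|=x$ and $|\mathbf p(n)|=y$. Since $l-2y\le|\mathbf p|\le l$, in this representation
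\[|\beta_t|\le2y+|\xi_t|,\qquad \osc_J(\beta+\kappa\varrho_n)\le\osc_J\xi+\frac{6(x+y)}n+3|\kappa|.\]
So the exponent above has absolute value at most $C(1+y)+|\kappa|\Xi$, where $\Xi=\int_0^n|\varrho_n''||\xi_t|\,dt$.

Each coordinate of $\xi_t$ has variance at most $\min(t,n-t)$, and
\[\int_0^n|\varrho_n''(t)|\sqrt{\min(t,n-t)}\,dt\le2\int_0^\infty(1+t)^{\alpha-3/2}\,dt<\infty.\]
By Jensen's inequality, each exponential moment of $\Xi$ is bounded uniformly in $n$, and $\E e^{-|\kappa|\Xi}\gtrsim1$. This proves (1). Item (2) follows from the Cauchy--Schwarz inequality, because $\osc_J\xi$ has Gaussian tails uniformly in $n$ and $J$.
\end{proof}

\subsection{From energy to content}
Let $B_0:=B(0,1/20)$. For a finite measure $\mu$, let $\|\mu\|$ be its total mass, and put
\[I_\varphi(\mu):=\iint\frac{d\mu(z)\,d\mu(z')}{\varphi(|z-z'|)}.\]

\begin{lem}\label{l:energy}
Let $\varphi$ be a dimension function with $\varphi(1)=1$. Let $\mu$ be a random measure on $\overline{B_0}$ with $\E\|\mu\|\ge c_1>0$ and $\E I_\varphi(\mu)\le c_2$. There are $p=p(c_1,c_2)>0$ and an event of probability at least $p$, determined by $\mu$, on which every Borel set carrying $\mu$ has $\hc^\varphi$-content at least $p$.
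\end{lem}
\begin{proof}
We have $\|\mu\|^2\le I_\varphi(\mu)$. Put $p_1=c_1^2/(8c_2)$. By the Paley--Zygmund and Markov inequalities, with probability at least $p_1$ both $\|\mu\|\ge c_1/2$ and $I_\varphi(\mu)\le c_2/p_1$ hold. Take a cover of a set carrying $\mu$. Without increasing diameters, we may assume that it consists of disjoint Borel sets $A_i$. Discarding those of measure zero, we get
\[\|\mu\|^2\le\sum_i\frac{\mu(A_i)^2}{\varphi(|A_i|)}\cdot\sum_i\varphi(|A_i|)\le I_\varphi(\mu)\sum_i\varphi(|A_i|).\qedhere\]
\end{proof}

\section{Proof: the divergence case}\label{s:div}
The main step is a content bound in a single disc.

\begin{prop}\label{p:local}
Let $\psi$ and $b$ be slow with constants $K,\theta$. Suppose that $\psi(0)=b(0)=0$ and $\mathcal I(\psi,b)=\infty$. Let $\varphi$ be a dimension function with $\varphi(e^{-t})=e^{-dt+b(t)}$ for $t\ge0$. There are $p=p(\gamma,K,\theta)>0$ and an event of probability at least $p$, determined by $(Y_t(z))_{z\in B_0,\,t\ge0}$, on which
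\[\hc^\varphi\big(\{z\in B_0:S_n(z)>\psi(n)+L\text{ for some integer }n\ge N\}\big)\ge p\]
for all $L,N\in\N$.
\end{prop}

In its proof all constants depend only on $\gamma$, $K$ and $\theta$. Fix $L$, and fix $N\ge\max(10,L^{1/\theta})$. For integers $n\ge N$ put $\ell_n:=\psi(n)+L$. Then
\begin{equation}\label{eq:ell}
|\ell_n|\lesssim n^\theta,\qquad|\ell_n-\ell_m|\lesssim(1+|n-m|)^\theta,\qquad\frac tn|\ell_n|\lesssim t^\theta\quad(0\le t\le n).
\end{equation}

\subsection{Construction of a suitable subset}
Write $S_t(z)=\frac tnS_n(z)+\beta_t$ for $0\le t\le n$. Then $\beta$ is a Brownian bridge independent of $S_n(z)$. Let $A_n(z)$ be the event that
\[\ell_n<S_n(z)<\ell_n+1,\qquad\beta\le1-\varrho_n\text{ on }[0,n],\qquad\beta_{n-2}\ge-C_0.\]
Apply Lemma \ref{l:ballot} with $x=y=1$, $\kappa=-1$ and $J=[n-2,n]$. It shows that the constant $C_0$ can be fixed so that the two conditions on $\beta$ hold together with probability $\asymp1/n$. The density of $S_n(z)$ at $y$ is
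\begin{equation}\label{eq:density}
(2\pi n)^{-1/2}\exp\Big(-\frac{\gamma^2n}2-\gamma y-\frac{y^2}{2n}\Big).
\end{equation}
Hence
\begin{equation}\label{eq:one}
\PP\big(A_n(z)\big)\asymp\pi_n:=n^{-3/2}e^{-\gamma^2n/2-\gamma\ell_n}.
\end{equation}
Put
\[g_n(t):=\frac tn\ell_n+2-\varrho_n(t).\]
This function is convex and has bounded derivative. On $A_n(z)$ we have
\begin{equation}\label{eq:onA}
S_t(z)\le g_n(t)\quad(0\le t\le n),\qquad S_n(z)>\ell_n,\qquad S_{n-2}(z)\ge\ell_n-C.
\end{equation}

We shall need an upper bound for paths that start at a later time and are unconstrained on a short interval.

\begin{lem}\label{l:gap}
Let $0\le s\le n$ and $y\le g_n(s)$. Let $J\subset[s,n]$ be empty or an open interval of length $2$. Let $S$ be a Brownian motion with drift $-\gamma$, started from $y$ at time $s$. Then
\[\PP\big(S\le g_n\text{ on }[s,n]\setminus J,\ S_n\ge\ell_n\big)\lesssim R_n(s),\]
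where
\[R_n(s):=(1+n-s)^{-3/2}\exp\Big(-\frac{\gamma^2(n-s)}2-\gamma\big(\ell_n-g_n(s)\big)\Big).\]
Moreover, $R_n(0)\asymp R_n(1)\asymp\pi_n$.
\end{lem}
\begin{proof}
If $n-s\le1$, apply Markov's inequality to $e^{\gamma S_n}$. Suppose that $n-s>1$.

Given the path outside $J$, with probability $1-e^{-1}$ it exceeds its chord by at most $1$ on $J$. The chord of $g_n$ over $J$ is at most $g_n+2$. So, at the cost of a constant factor, we may assume that $S\le g_n+3$ on all of $[s,n]$ and that $S_n\in[\ell_n,\ell_n+2]$.

By convexity, $S$ then lies below the segment joining $(s,g_n(s)+3)$ to $(n,\ell_n+5)$. Put $x=g_n(s)-y\ge0$. By \eqref{eq:reflect} and \eqref{eq:density}, the probability is at most a constant times
\[\frac{x+3}{n-s}\cdot(n-s)^{-1/2}e^{-\gamma^2(n-s)/2-\gamma(\ell_n-y)}\lesssim(x+3)e^{-\gamma x}R_n(s)\lesssim R_n(s).\]
The last assertion holds because $g_n(0)$ and $g_n(1)$ are bounded.
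\end{proof}

\subsection{A measure on the subset}
Let
\[w(t):=e^{2t}\varphi(e^{-t})=e^{\gamma^2t/2+b(t)}.\]
Then $w(n)\pi_n=n^{-3/2}e^{b(n)-\gamma\ell_n}$, and these numbers have infinite sum since $\mathcal I(\psi,b)=\infty$. Choose $\lambda_n\in[0,1]$ for $n\ge N$, with only finitely many nonzero, such that
\begin{equation}\label{eq:norm}
\sum_n\lambda_nw(n)\pi_n=1.
\end{equation}
Define a random measure on $B_0$ by
\[d\mu(z):=\sum_n\lambda_nw(n)\mathbf 1_{A_n(z)}\,dz.\]
It is carried by the set in Proposition \ref{p:local}, and $\E\|\mu\|\asymp1$ by \eqref{eq:one}. We claim that
\begin{equation}\label{eq:energy}
\E I_\varphi(\mu)\lesssim1.
\end{equation}

For $m\le n$, let $P_{m,n}(u)$ be the supremum of $\PP(A_m(z')\cap A_n(z))$ over pairs with $|z-z'|=e^{-u}$. Since $|B_0|<e^{-2}$, polar coordinates give
\begin{equation}\label{eq:polar}
\E I_\varphi(\mu)\lesssim\sum_{m\le n}\lambda_m\lambda_nw(m)w(n)\int_2^\infty\frac{P_{m,n}(u)}{w(u)}\,du.
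\end{equation}
Write $\eta(t)=\exp(-ct^\alpha)$, where $c>0$ is a sufficiently small constant. We split the integral at $u=m-1$.

\medskip
\noindent\textbf{Case 1:} $2\le u\le m-1$. Let $J=(u-1,u+1)$. For $t\notin J$, the circle $\partial B(z',e^{-t})$ avoids $B(z,e^{-u-1})$. By Lemma \ref{l:indep} (2), the increments of $S(z)$ after time $u+1$ are independent of the family formed by $S_{u+1}(z)$ and $(S_t(z'))_{t\in[0,m]\setminus J}$.

Condition on this family and use \eqref{eq:onA}. Apply Lemma \ref{l:gap} first to $z$, with $s=u+1$ and no gap, and then to $z'$, with $s=0$ and the gap $J$. This gives
\[P_{m,n}(u)\lesssim\pi_mR_n(u+1)\lesssim\pi_mR_n(u).\]
Now
\[\frac{w(n)R_n(u)}{w(u)}=(1+n-u)^{-3/2}\exp\big(b(n)-b(u)-\gamma\ell_n+\gamma g_n(u)\big).\]
If $u\le n/2$, then \eqref{eq:rho} and \eqref{eq:ell} give
\[\gamma g_n(u)-b(u)\le C(1+u)^\theta-\frac\gamma2(1+u)^\alpha.\]
If $u>n/2$, they give
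\[b(n)-b(u)-\gamma\ell_n+\gamma g_n(u)\le C(1+n-u)^\theta-\frac\gamma2(1+n-u)^\alpha.\]
As $\theta<\alpha$, in both ranges
\[\frac{w(n)R_n(u)}{w(u)}\lesssim w(n)\pi_n\eta(u)+\eta(n-u).\]
So the contribution of Case 1 to \eqref{eq:polar} is at most a constant times
\[\sum_m\lambda_mw(m)\pi_m\bigg(\sum_n\lambda_nw(n)\pi_n\int_0^\infty\eta(t)\,dt+\sum_{n\ge m}\int_{n-m}^\infty\eta(t)\,dt\bigg),\]
which is bounded by \eqref{eq:norm}.

\medskip
\noindent\textbf{Case 2:} $u>m-1$. Let $v=m-2$, $J=(v-1,v+1)$ and $D=Y_v(z')-Y_v(z)$. On $A_m(z')\cap A_n(z)$, by \eqref{eq:onA},
\[D\ge\ell_m-\frac vn\ell_n+\varrho_n(v)-C.\]
By \eqref{eq:ell}, we have $|\ell_m-\frac vn\ell_n|\lesssim(1+\min(v,n-v))^\theta$. For $v>n/2$ this is seen by writing the difference as $(\ell_m-\ell_n)+\frac{n-v}n\ell_n$. Hence $D\ge\frac14\Lambda_n(v)-C$ on this event.

By Lemma \ref{l:indep} (3), $D$ is a centred Gaussian variable of bounded variance. Moreover, the pair $(D,S_1(z))$ is independent of $(S_t(z)-S_1(z))_{t\in[1,n]\setminus J}$. Condition on this pair and apply Lemma \ref{l:gap} with $s=1$. We obtain
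\[P_{m,n}(u)\lesssim\pi_n\,\PP\big(D\ge\tfrac14\Lambda_n(v)-C\big)\lesssim\pi_n\big(\eta(m)+\eta(n-m)\big).\]
Since $b$ is slow, $\int_{m-1}^\infty du/w(u)\lesssim1/w(m)$. So the contribution of Case 2 is at most a constant times
\[\sum_n\lambda_nw(n)\pi_n\sum_{m\le n}\big(\eta(m)+\eta(n-m)\big)\lesssim1.\]
This proves \eqref{eq:energy}.

\begin{proof}[Proof of Proposition \ref{p:local}]
For each $j\in\N$, carry out the construction with $L=j$ and some $N\ge\max(10,j^{1/\theta})$. Lemma \ref{l:energy} gives an event $G_j$ of probability at least $p$, with $p$ independent of $j$, on which the content bound holds for this pair $(L,N)$. The set in the proposition decreases as $L$ and $N$ increase. Hence the bound holds for all pairs on $\limsup G_j$, an event of probability at least $p$.
\end{proof}

\subsection{From one disc to the whole square}
Assume the hypotheses of Theorem \ref{t:main} with $\mathcal I(\psi,b)=\infty$. The sets
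\[E_N:=\{z\in Q:X_t(z)>a(t)\text{ for some }t\ge N\}\]
are open in $Q$ and decrease to $W(a)\cap Q$.

By a disc of generation $k\in\N$ we mean a disc $B=B(x,e^{-k}/20)\subset Q$ with $x\in3e^{-k}\Z^2$. Apply Proposition \ref{p:local} to the field $h(x+e^{-k}\,\cdot\,)$ and the functions
\[\psi(k+\cdot)-\psi(k),\qquad b(k+\cdot)-b(k),\qquad\varphi(r)=\frac{f(e^{-k}r)}{f(e^{-k})}.\]
The constants $K,\theta$ are unchanged and the integral still diverges. Call $B$ \emph{good} if the resulting event occurs. Taking $L\ge\gamma k+\psi(k)+\sup_B|X_k|$, we see that a good disc satisfies
\begin{equation}\label{eq:good}
\hc^f(E_N\cap B)\ge pf(e^{-k})\ge pf(1)e^{-2k}\qquad\text{for all }N.
\end{equation}

The discs $B(x,\frac{21}{20}e^{-k})$ with $x\in3e^{-k}\Z^2$ are disjoint. By Lemma \ref{l:indep} (2), the discs of generation $k$ are therefore good independently, each with probability at least $p$. Let $V\subset Q$ be a disc with rational centre and radius. By Chebyshev's inequality and the Borel--Cantelli lemma, almost surely for all large $k$, a proportion at least $p/2$ of the discs of generation $k$ inside $V$ are good. These cover a proportion at least $cp$ of the area of $V$, with $c$ absolute.

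List the good discs as $B_1,B_2,\dots$ in order of generation. Almost surely, $\limsup B_n$ has relative Lebesgue measure at least $cp$ in every such $V$. By the Lebesgue density theorem it has full measure in $Q$. By \eqref{eq:good}, Theorem \ref{t:He} (2) applies with $O_n=E_n\cap B_n$. The $G_\delta$-set $W(a)\cap Q$ contains $\limsup O_n$, and so it belongs to $\scg^f(Q)$. As $f(r)/r^2\to\infty$ when $r\to0$,
\[\HH^f\big(W(a)\cap Q\big)=\HH^f(Q)=\infty.\]
Letting $Q$ run over squares with rational vertices proves the divergence case of Theorem \ref{t:main}.\qed

\section{Proof: the convergence case}\label{s:conv}
For each $n$, fix a set $\mathcal D_n\subset Q$ of $O(e^{2n})$ points such that the discs $B(x,e^{-n})$ with $x\in\mathcal D_n$ cover $Q$.

\subsection{Comparison with the centre of a disc}
Fix $x$ and $n\ge4$, and write $Y_t(x)=\frac tnY_n(x)+\beta_t$ for $0\le t\le n$. For $|z-x|\le e^{-t-1}$, put
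\[Z_t(z):=X_t(z)-\int X_{\rho_x(y)}(x)\,d\sigma_{z,t}(y).\]
This is the field tested against the difference between $\sigma_{z,t}$ and its average over rotations about $x$. That difference annihilates functions which are radial about $x$. By \eqref{eq:cov}, the process $Z$ is thus independent of $Y(x)$. For integers $1\le i\le n-2$ let
\[\zeta_i:=\sup\{|Z_t(z)|:i\le t\le i+1,\ |z-x|\le e^{-i-2}\}.\]
By scaling, the law of $\zeta_i$ does not depend on $i$ or $x$. As the supremum of a continuous Gaussian process over a compact set, it satisfies $\PP(\zeta_i\ge\lambda)\lesssim e^{-c\lambda^2}$ by Fernique's theorem. Define
\[\Omega:=\max_{1\le i\le n-2}\big(\osc_{[i-1,i+2]}\beta+\zeta_i-\Lambda_n(i)\big)^+.\]
The pair $(\beta,\Omega)$ is independent of $Y_n(x)$. The sum $\sum_ie^{-c\Lambda_n(i)^2}$ is bounded uniformly in $n$, so $\PP(\Omega\ge\lambda)\lesssim e^{-c\lambda^2}$.

\begin{lem}\label{l:compare}
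For $|z-x|\le e^{-n}$ and $1\le t\le n-1$,
\[|X_t(z)-X_t(x)|\le\Omega+2\Lambda_n(t).\]
Moreover, $|\beta_t|\le\Omega+2$ for $t\in[0,1]\cup[n-2,n]$.
\end{lem}
\begin{proof}
Choose $1\le i\le n-2$ with $t\in[i,i+1]$. On $\partial B(z,e^{-t})$ the function $\rho_x$ takes values in $[i-1,i+2]$, and its mean is $t$ by \eqref{eq:newton}. Therefore
\[X_t(z)-X_t(x)=\int(\beta_{\rho_x(y)}-\beta_t)\,d\sigma_{z,t}(y)+Z_t(z).\]
Since $\Lambda_n(i)\le2\Lambda_n(t)$, the first claim follows. For the second, use $\beta_0=\beta_n=0$ and the terms $i=1$ and $i=n-2$ in the definition of $\Omega$.
\end{proof}

In particular, the variable
\[\Theta_n(x):=\sup\{X_t(z)-X_0(x):n-2\le t\le n-1,\ |z-x|\le e^{-n}\}\]
is at most $Y_n(x)^++2\Omega+6$. By independence and Markov's inequality, for each fixed $\lambda>0$,
\begin{equation}\label{eq:chernoff}
\PP\big(\Theta_n(x)\ge y\big)\lesssim e^{\lambda^2n/2-\lambda y}\qquad(y\in\R).
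\end{equation}

\subsection{Construction of the cover}
Call a set \emph{negligible} if it is contained in a countable union of sets of the form $\limsup_jB(x_j,e^{-n_j})$, each with
\[\sum_je^{-dn_j+b(n_j)}<\infty.\]
Finite families of discs are allowed, and have empty $\limsup$. For $f$ as in Theorem \ref{t:main}, negligible sets are $\HH^f$-null. So the convergence case follows from the next statement.

\begin{prop}\label{p:conv}
If $\psi$ and $b$ are slow and $\mathcal I(\psi,b)<\infty$, then $W(a)\cap Q$ is almost surely negligible.
\end{prop}
\begin{proof}
\textbf{Step 1: a rough upper barrier.} Suppose that $z\in Q$ satisfies $X_t(z)>\gamma t+t^\alpha$ for arbitrarily large $t$. Since $X_0$ is bounded on $Q$, for infinitely many $n$ the point $z$ lies in a disc $B(x,e^{-n})$ with $x\in\mathcal D_n$ and $\Theta_n(x)\ge\gamma n+n^\alpha/2$. By \eqref{eq:chernoff} with $\lambda=\gamma$, the expected sum of $e^{-dn+b(n)}$ over all such discs is at most a constant times
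\[\sum_ne^{b(n)-\gamma n^\alpha/2}<\infty.\]
These points thus form a negligible set.

It now suffices to fix $M\in\N$, to work on the event $\sup_Q|X_0|\le M$, and to cover the points $z\in W(a)\cap Q$ for which
\begin{equation}\label{eq:rough}
s(t):=X_t(z)-\gamma t\le M+t^\alpha\qquad\text{for all }t\ge0.
\end{equation}
From now on constants may depend on $M$ and $\psi$.

\medskip
\noindent\textbf{Step 2: choice of a scale.} Let $z$ be such a point, and let $t_0$ be large with $s(t_0)>\psi(t_0)$. Let $\tau$ maximise
\[t\mapsto s(t)-\psi(t)-2(t_0-t)^\alpha\]
on $[0,t_0]$. This function is positive at $t_0$, and by \eqref{eq:rough} it is negative on $[0,t_0/2]$. Hence $\tau>t_0/2$ and $s(\tau)>\psi(\tau)$. Together with \eqref{eq:rough}, this gives $|s(\tau)|\lesssim\tau^\alpha$. By maximality and the subadditivity of $t\mapsto t^\alpha$,
\[s(t)\le s(\tau)+C(1+\tau-t)^\alpha\qquad(0\le t\le\tau).\]
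Using this for $t\ge\tau/2$, and \eqref{eq:rough} for $t\le\tau/2$, we find
\begin{equation}\label{eq:chord}
s(t)-\frac t\tau s(\tau)\le C\big(1+\min(t,\tau-t)\big)^\alpha\qquad(0\le t\le\tau).
\end{equation}

Choose $n$ with $\tau\in[n-2,n-1]$, and $x\in\mathcal D_n$ with $z\in B(x,e^{-n})$. By Lemma \ref{l:compare},
\begin{align*}
\Big|s(t)-\frac tnS_n(x)-\beta_t\Big|&\le M+\Omega+2\Lambda_n(t)\qquad(1\le t\le\tau),\\
\Big|s(\tau)-\frac\tau nS_n(x)\Big|&\le M+2\Omega+6.
\end{align*}
Combine these with \eqref{eq:chord} and with $s(\tau)>\psi(\tau)$. For $t\notin[1,\tau]$ use the second claim of Lemma \ref{l:compare}. We conclude that, for a constant $C_1$, the event
\[F_n(x):=\big\{S_n(x)\ge\psi(n)-C_1(1+\Omega),\ \ \beta\le C_1(\Omega+\Lambda_n)\text{ on }[0,n]\big\}\]
occurs. As $t_0$ can be arbitrarily large, $z$ lies in infinitely many discs $B(x,e^{-n})$ with $x\in\mathcal D_n$ for which $F_n(x)$ occurs.

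\medskip
\noindent\textbf{Step 3: the probability of $F_n(x)$.} Split according to the integer $j\ge1$ with $j-1\le\Omega<j$. By \eqref{eq:rho} and independence,
\[\PP\big(F_n(x)\big)\le\sum_{j\ge1}\PP\big(S_n(x)\ge\psi(n)-2C_1j\big)\,\PP(\mathcal B_j,\ \Omega\ge j-1),\]
where $\mathcal B_j=\{\beta\le3C_1j+2C_1\varrho_n\text{ on }[0,n]\}$. By \eqref{eq:density}, the first factor is at most a constant times $n^{-1/2}e^{-\gamma^2n/2-\gamma\psi(n)+Cj}$. By Lemma \ref{l:ballot} (1), we have $\PP(\mathcal B_j)\lesssim e^{Cj}/n$.

If $j\ge2$ and $\Omega\ge j-1$, then for some $i$ one of $\zeta_i$ and $\osc_{[i-1,i+2]}\beta$ is at least $j/4+\Lambda_n(i)/2$. For $\zeta_i$ we use its independence from $\beta$. For the oscillation we use Lemma \ref{l:ballot} (2) with $\lambda=(j+\Lambda_n(i))/8$, which is allowed once $n\ge288C_1$. Thus, for such $n$ and all $j\ge1$,
\[\PP(\mathcal B_j,\ \Omega\ge j-1)\lesssim\frac{e^{Cj}}n\sum_ie^{-c(j+\Lambda_n(i))^2}\lesssim\frac{e^{Cj-cj^2}}n.\]
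Summing over $j$ gives
\[\PP\big(F_n(x)\big)\lesssim n^{-3/2}e^{-\gamma^2n/2-\gamma\psi(n)}.\]
Consequently,
\[\E\sum_n\sum_{x\in\mathcal D_n}e^{-dn+b(n)}\mathbf 1_{F_n(x)}\lesssim\sum_nn^{-3/2}e^{b(n)-\gamma\psi(n)}<\infty.\qedhere\]
\end{proof}

\section{Application: the thickest points}\label{s:critical}
We prove Corollary \ref{c:critical}. Here $\gamma=2$ and $d=0$. Put $q(t)=e^{-2\psi(t)}(1+t)^{-3/2}$.

Suppose that $\int_0^\infty q<\infty$, and apply Proposition \ref{p:conv} with $b=0$. Each disc then contributes $1$ to the sum in the definition of a negligible set. So negligible sets are empty, and hence so is $W(a)$.

Suppose that $\int_0^\infty q=\infty$. On unit intervals $q$ varies by a bounded factor, so
\[\Sigma(t):=1+\int_0^t\min(1,q(s))\,ds\]
tends to infinity. Define $f(e^{-t})=1/\Sigma(t)$ for $t\ge0$, with $f(0)=0$ and $f(r)=1$ for $r\ge1$. Since $0\le\Sigma'\le1\le\Sigma$, this is a dimension function with $f(r)/r^2$ nonincreasing. The function $b=-\log\Sigma$ is slow, because $|b(t)-b(s)|\le\log(1+|t-s|)$. Finally,
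\[\int_0^\infty\frac q\Sigma\ge\int_0^\infty\frac{\Sigma'}\Sigma=\infty.\]
By Theorem \ref{t:main}, $W(a)$ meets every nonempty open subset of $U$.

For the last assertion, take $\psi(t)=-\frac14\log t+\kappa\log\log t$ for large $t$. The integral diverges exactly when $\kappa\le1/2$. Apply the result to $\kappa=1/2$ and to all rational $\kappa>1/2$.\qed

\section{Proof: thick points and arbitrary dimension functions}\label{s:thick}
We prove Theorem \ref{t:thick}. We may assume that $f(1)=1$.

\medskip
\noindent\textbf{Case 1:} $\limsup_{r\to0}\log f(r)/\log r>d$. There are $0<\varepsilon<\gamma^2/2$ and $t_j\to\infty$ with $f(e^{-t_j})\le e^{-(d+2\varepsilon)t_j}$. Choose integers $n_j$ with $t_j\in[n_j-2,n_j-1]$. Passing to a subsequence, we may assume that they are distinct. Define $\gamma'\in(0,\gamma)$ by $2-\gamma'^2/2=d+\varepsilon$.

For all large $j$, a given point of $T_\gamma\cap Q$ lies in a disc $B(x,e^{-n_j})$ with $x\in\mathcal D_{n_j}$ and $\Theta_{n_j}(x)\ge\gamma'n_j$. Such a disc has diameter at most $e^{-t_j}$. By \eqref{eq:chernoff} with $\lambda=\gamma'$, the expected sum of $f(|B|)$ over all these discs is at most a constant times $\sum_je^{-\varepsilon n_j}<\infty$. Hence $\HH^f(T_\gamma\cap Q)=0$ almost surely.

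\medskip
\noindent\textbf{Case 2:} $\limsup_{r\to0}\log f(r)/\log r\le d$. Let $J_j=[(j-1)^2,j^2]$, an interval of length $2j-1$. There are numbers $\varepsilon_j\ge0$ tending to $0$ such that
\[f(e^{-u})\ge e^{-(d+\varepsilon_j)u}\qquad(u\in J_j,\ j\ge2).\]
Choose a nonincreasing sequence $\delta_j\in(0,\gamma]$ tending to $0$, with $\gamma\delta_j/2\ge\varepsilon_j+j^{-1/4}$ for large $j$. Put $\gamma_j=\gamma-\delta_j$, so that $\gamma_j^2\le\gamma^2-\gamma\delta_j$. Let $\Gamma_j(z)$ be the event that
\[\big|Y_t(z)-Y_{(j-1)^2}(z)-\gamma_j\big(t-(j-1)^2\big)\big|\le\sqrt{2j-1}\qquad\text{for all }t\in J_j.\]
By the Cameron--Martin formula and Brownian scaling, its probability $p_j$ satisfies
\[p_j\gtrsim\exp\Big(-\frac{\gamma_j^2(2j-1)}2-\gamma\sqrt{2j-1}\Big).\]
The sets
\[\mathcal K_n:=\{z\in\overline{B_0}:\Gamma_j(z)\text{ occurs for all }j\le n\}\]
are compact and decreasing. Their intersection $\mathcal K$ lies in $T_\gamma$, because $\gamma_j\to\gamma$ and $\sum_{j\le n}\sqrt{2j-1}=o(n^2)$. Let $\mu_n$ be Lebesgue measure on $\mathcal K_n$ divided by $p_1\cdots p_n$. Then $\E\|\mu_n\|$ is the area of $B_0$.

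Let $z,z'\in\overline{B_0}$ with $|z-z'|=e^{-u}$ and $u\in J_i$, so that $i\ge2$. By Lemma \ref{l:indep}, the events $\Gamma_j(z')$ with $|j-i|\ge2$ and the events $\Gamma_j(z)$ with $j\ge i+2$ are mutually independent. Therefore, uniformly in $n$,
\begin{align*}
\frac{\PP(z,z'\in\mathcal K_n)}{(p_1\cdots p_n)^2}&\le\Big(p_{i-1}p_ip_{i+1}\prod_{j\le i+1}p_j\Big)^{-1}\\
&\le\exp\Big(\frac{(\gamma^2-\gamma\delta_i)i^2}2+O(i^{3/2})\Big).
\end{align*}
On $J_i$ we also have $e^{-2u}/f(e^{-u})\le\exp\big((\varepsilon_i-\gamma^2/2)i^2+O(i)\big)$. In polar coordinates this gives
\[\sup_n\E I_f(\mu_n)\lesssim\sum_{i\ge2}\exp\big(-i^{7/4}+O(i^{3/2})\big)<\infty.\]

By Lemma \ref{l:energy}, there are $p>0$ and an event of probability at least $p$, determined by $(Y_t(z))_{z\in\overline{B_0},\,t\ge0}$, on which $\hc^f(\mathcal K_n)\ge p$ for infinitely many $n$. As $f$ is continuous, the content can be computed with open covers. Every open cover of $\mathcal K$ covers $\mathcal K_n$ for all large $n$. So $\hc^f(\mathcal K)\ge p$ on this event, and in particular $\HH^f(T_\gamma\cap\overline{B_0})>0$.

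Similarities of the plane preserve $\HH^f$-null sets. Indeed, for fixed $\lambda>0$, a set of diameter $r$ is a union of boundedly many sets of diameter at most $\lambda r$. The event can therefore be transported to any disc, with the same probability. A nonempty open set $V$ contains infinitely many disjoint discs, and by Lemma \ref{l:indep} (2) these give independent trials. Hence $\HH^f(T_\gamma\cap V)>0$ almost surely, simultaneously for all $V$ in a countable base.

Finally, the dimension function $\tilde f(r)=f(r)/\log(e+1/r)$ also falls under Case 2, so $\HH^{\tilde f}(T_\gamma\cap V)>0$. Every set of $\sigma$-finite $\HH^f$-measure is $\HH^{\tilde f}$-null. It follows that $T_\gamma\cap V$ has non-$\sigma$-finite $\HH^f$-measure.\qed

\end{document}
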